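# Size limit of the ideal Josephson junction in a two-dimensional superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Josephson junction between two-dimensional (2D) superfluids couples phases whose fluctuations grow without bound with the system size $L$. A sinusoidal current phase relation has been observed in an ultracold 2D Fermi gas, and its critical current has been proposed as a measure of the algebraic exponent $\eta$. Here, we prove up to which size such a junction stays ideal, in the low-temperature XY model with all vortices included. For a tunnel coupling $J=L^{-\alpha}$, the current phase relation changes from a sinusoid to a barrier-independent sawtooth at $\alpha=1-2\eta$, with a relative error in $\eta$ that vanishes with temperature. In the sinusoidal regime the critical current scales as $JL^{1-2\eta}$, rather than as $JL^{1-\eta}$. This establishes the Kane–Fisher transition of the XY model, which was previously known from approximate theory and simulations.

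---

The Josephson effect [1] turns the phase of a superfluid into a measurable current. In two dimensions this phase has no long-range order, and its correlations decay with the Berezinskii–Kosterlitz–Thouless (BKT) exponent $\eta$ [2]. Both the amplitude and the shape of the current phase relation can therefore depend on the size of the system.

Luick et al. [3] found a sinusoidal current phase relation in a box-trapped 2D Fermi gas. From first-order tunnelling theory with Gaussian phase fluctuations, they obtained a critical current density proportional to the condensate fraction $n_c/n\propto L^{-\eta}$. Singh et al. [4] developed this into a proposal for measuring $\eta$. In a separate line of work, Lemarié, Maccari and Castellani [5] applied the weak link physics of Kane and Fisher [6] to the XY model. They used the doubled exponent at a free boundary [7] to predict that a column of bonds of strength $L^{-\alpha}$ is transparent for $\alpha<1-2\eta$ and cuts the system otherwise. Their evidence is a perturbative renormalisation group, a self-consistent harmonic approximation and Monte Carlo data. The rigorous results on the BKT phase that we know of [8–11] do not treat such a junction. Here, we prove the predicted threshold asymptotically at low temperature and determine the current phase relation on both sides of it.

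We consider two reservoirs of $L\times W$ lattice sites with $W=\lfloor 2rL\rfloor$. Each site carries a phase $\theta_x$, and neighbouring sites have a coupling energy $-K\cos(\theta_x-\theta_{x'})$ in units of $k_{\rm B}T$. The barrier consists of $W$ bonds of strength $J$ between the facing columns. Each site of an outermost column is coupled with strength $K$ to a lead, which has phase $0$ on the left and $\phi$ on the right. The side walls are free. For pairs of mass $M$ and density $n$, the coupling is $K=\hbar^2n/Mk_{\rm B}T$. From the partition function $Z(\phi)$ we define

$$
F(\phi)=\ln\frac{Z(0)}{Z(\phi)},\qquad I(\phi)=F'(\phi),\qquad \eta=\frac1{2\pi K},
$$

where $I$ is the equilibrium current in units of $k_{\rm B}T/\hbar$. The ratio of the exact bulk exponent to this $\eta$ tends to one as $T\to0$ [8,9,11].

Our result is the following. Fix $r>0$ and $0<\varepsilon<1/2$, and set $\gamma=2\varepsilon\eta$. There is a $K_0$ such that, for every $K\ge K_0$ and all sufficiently large $L$, two statements hold uniformly in $J$.

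**Ideal regime.** If $0<J\le L^{-1+2\eta-\gamma}$, then

$$
I(\phi)=I_{\rm C}\left[\sin\phi+O(L^{-\gamma/2})\right],\qquad
c_K\,JL^{1-2\eta-\gamma/12}\le I_{\rm C}\le C\,JL^{1-2\eta}, \tag{1}
$$

with positive constants that do not depend on $L$ or $J$.

**Transparent regime.** If $J\ge L^{-1+2\eta+\gamma}$, then for $0\le\phi<\pi$

$$
0\le Kr\phi-I(\phi)\le\frac{\varepsilon Kr}{\pi-\phi},\qquad (1-\varepsilon)Kr\le I'(0)\le Kr. \tag{2}
$$

Equation (1) shows that the tunnelling current is not proportional to the bulk condensate fraction. Each side contributes the order parameter at its wall, which decays as $L^{-\eta}$ rather than $L^{-\eta/2}$. In this regime, fitting the size dependence with the bulk law would overestimate $\eta$ by a factor of two and underestimate the superfluid density by the same factor.

Equation (2) shows that no fixed barrier remains ideal in a large box. The current follows the sawtooth of a superfluid without a barrier, and its maximum lies between $(\pi-2\sqrt\varepsilon)\hbar nr/M$ and $\pi\hbar nr/M$. In the circuit language of [3], the total inductance approaches the bulk inductance. For a weak barrier, the two regimes meet at a size between $J^{-1/(1-2\eta+\gamma)}$ and $J^{-1/(1-2\eta-\gamma)}$.

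The difficult part is Eq. (2), because the expansion in $J$ is no longer controlled and vortices can gather in the barrier. We first show that random bond phases cannot increase the cost of a twist by $\pi$. We then choose these phases to be noisy measurements of a hidden configuration, so that any accurate estimate of the twist bounds its cost from below. This use of the Nishimori line [12] follows Abbe et al. [13] and Garban and Spencer [14], who used it to prove order in three and more dimensions. We handle the vortices of the 2D problem with a hierarchical decoder of the kind used for topological codes [15]. To reach the threshold $1-2\eta$, we assign one random phase to a whole block of junction bonds, so that their contributions add coherently.

Our result concerns the classical phase model in equilibrium, and we have not computed $K_0$. It does not resolve the window between the two regimes. This window includes junctions with a Josephson energy of a few $k_{\rm B}T$ or an inductance comparable to that of the bulk, such as the one in [3]. We therefore do not reanalyse those data or the dynamical simulations of [4]. A measurement of the critical current against both barrier height and box size could test the doubled exponent directly. Extending the proof up to the BKT temperature remains open.

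---

# Supplementary materials

Constants $C,c>0$ may depend on $r$ and $\varepsilon$, and $c_K$ may also depend on $K$. We always take $K$ large. The symbol $o(1)$ refers to $L\to\infty$ at fixed $K$, and $o_K(1)$ to $K\to\infty$. Distances are measured in the maximum norm unless stated otherwise. We set $\eta'=\eta+\gamma/24$.

### Correlation inequalities

We allow arbitrary bond strengths $K_e\ge0$, parallel bonds and loops. For bond phases $Y$, define

$$
Z(Y)=\int d\theta\,\exp\sum_eK_e\cos(\nabla\theta_e-Y_e)
$$

with both leads at phase zero, and let $\langle\cdot\rangle_Y$ be the associated average. A bias $\phi$ is equivalent to the field $A_\phi$ that equals $\phi$ on the junction bonds and vanishes elsewhere.

The inequality of Messager, Miracle-Solé and Pfister [16] states that for all integer charges $q$

$$
|\langle e^{iq\cdot\theta}\rangle_Y|\le\langle e^{iq\cdot\theta}\rangle_0 . \tag{S1}
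$$

The right-hand side is nondecreasing in every $K_e$ [17]. So is $F(\phi)$, because

$$
\partial F/\partial K_e=\langle\cos\nabla\theta_e\rangle_0-\langle\cos(\nabla\theta_e-A_{\phi,e})\rangle_{A_\phi}\ge0 .
$$

We also need the XY form of an inequality of Regev and Stephens-Davidowitz [18], which follows from Ginibre's duplication [17]. In $Z(Y)Z(A)$, substitute $\alpha+\alpha'$ and $\alpha-\alpha'$ for the two sets of phases. This preserves the uniform measure, and each bond contributes

$$
2K_e\cos\left(\nabla\alpha_e-\tfrac{Y_e+A_e}2\right)\cos\left(\nabla\alpha'_e-\tfrac{Y_e-A_e}2\right).
$$

Expanding the exponential gives $Z(Y)Z(A)=\sum_k c_kH_k(Y+A)H_k(Y-A)$, where $c_k\ge0$ and $H_k(V)=\int d\alpha\prod_e\cos^{k_e}(\nabla\alpha_e-V_e/2)$. The case $A=0$ identifies $\sum_kc_kH_k(V)^2=Z(V)Z(0)$. By the Cauchy–Schwarz inequality,

$$
Z(Y)^2Z(A)^2\le Z(Y+A)Z(Y-A)Z(0)^2 .
$$

Taking $A=A_\pi$, which equals $-A_\pi$ modulo $2\pi$, and then $Y=A=A_\phi$, we obtain

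$$
Z(Y+A_\pi)\ge e^{-F(\pi)}Z(Y)\quad\text{for all }Y,\qquad F(2\phi)\le4F(\phi). \tag{S2}
$$

### Expansion in the tunnel coupling

Consider a single reservoir. Place charges $s_j=\pm1$ at sites $y_1,\dots,y_k$ in an interval of $b\le W$ sites on the wall facing the barrier. Let $d_j$ be the distance from $y_j$ to the nearest other point of the list, with $d_1=b-1$ if $k=1$.

The complex shift of McBryan and Spencer [8] gives

$$
\langle e^{iq\cdot\theta}\rangle_0\le\exp\Big[-q\cdot\tau+K\sum_e(\cosh\nabla\tau_e-1)\Big]
$$

for any real $\tau$ that vanishes at the lead. We choose

$$
\tau(x)=2\eta\sum_js_j\ln_+\frac{R_j}{1+|x-y_j|},\qquad R_j=c(1+d_j),
$$

with Euclidean distances. For small $c$, the half-discs of radius $R_j$ are disjoint and avoid the lead. Each contributes $-2\eta\ln_+R_j$ to the first term of the exponent and at most $\eta\ln_+R_j+C$ to the second. Hence

$$
\langle e^{i\sum_js_j\theta_{y_j}}\rangle_0\le\prod_jC(1+d_j)^{-\eta}.
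$$

Such nearest-neighbour bounds are familiar from the theory of imaginary chaos [19]. To sum this one, order the points and call the gaps $t_1,\dots,t_{k-1}$. Each $b/(1+d_j)$ is at most the product of $b/(1+t)$ over the adjacent gaps. The square of the bound is therefore at most $C^kb^{-2\eta k}\prod_{j<k}[b/(1+t_j)]^{4\eta}$. Summing over the first point, the gaps and the orderings gives

$$
\sum_{y_1,\dots,y_k}\langle e^{i\sum_js_j\theta_{y_j}}\rangle_0^2\le k!\,(Cb^{1-2\eta})^k . \tag{S3}
$$

The two reservoirs are mirror images, so

$$
\frac{Z(\phi)}{Z|_{J=0}}=\sum_{k\ge0}\frac{(J/2)^k}{k!}\sum_{y,s}e^{i\phi\sum_js_j}\,\langle e^{i\sum_js_j\theta_{y_j}}\rangle_0^2 .
$$

By Eq. (S3), the $k$-th term and its $\phi$-derivative are bounded by $(CJL^{1-2\eta})^k$. For small $JL^{1-2\eta}$ it follows that

$$
I(\phi)=I_{\rm C}\sin\phi+O(J^2L^{2-4\eta}),\qquad I_{\rm C}=J\sum_ym_y^2\le CJL^{1-2\eta}, \tag{S4}
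$$

where $m_y=\langle\cos\theta_y\rangle_0$ is the order parameter at the wall of an isolated reservoir. To complete Eq. (1), it remains to bound $m_y$ from below.

### Unwrapping a noisy phase

Let $\zeta_e\in[-\pi,\pi]$ be independent variables on the bonds of $\mathbb Z^2$, with densities proportional to $e^{K_e\cos\zeta_e}$ and $K/2\le K_e\le K$. They are symmetric and have variance $(1+o_K(1))/K_e$. We write $\operatorname{curl}\zeta$ for the sum around a plaquette. A flow is a finitely supported real function $g$ on oriented bonds, with $\|g\|^2=\sum_eg_e^2$. For a finitely supported function $\chi$ on plaquettes, the flow $\nabla^\perp\chi$ is defined by $\zeta\cdot\nabla^\perp\chi=\chi\cdot\operatorname{curl}\zeta$.

Set $\ell_0=K$ and $\ell_{k+1}=\ell_k^{3/2}$. We construct real plaquette fields $c_k$ and integer bond fields $\kappa_k$, with $\kappa_0=0$, and define the residual vortices

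$$
\delta_k=\frac{c_k-\operatorname{curl}\zeta}{2\pi}-\operatorname{curl}\sum_{j\le k}\kappa_j .
$$

These fields have four properties.

1. The values of $c_k$, $\kappa_k$ and $\delta_k$ are odd, translation-covariant functions of $\zeta$ within distance $\ell_k$.
2. The field $c_k$ depends only on $\operatorname{curl}\zeta$ modulo $2\pi$, and $\delta_k$ is integer valued.
3. $|c_k|,|\delta_k|\le\ell_k^6$ and $\Pr[\delta_k(f)\ne0]\le\ell_k^{-100}$.
4. $\mathbb E\,\kappa_k(e)^2\le\ell_k^{-48}$.

For a flow $g$, let $X_k(g)=(\zeta+2\pi\sum_{j\le k}\kappa_j)\cdot g$. Properties 1 and 4 imply that $X_k(g)$ is symmetric and that $\operatorname{Var}(\kappa_j\cdot g)\le\ell_j^{-40}\|g\|^2$. Thus, for $j<k$,

$$
\|X_k(g)-X_j(g)\|_{L^2}\le C\ell_{j+1}^{-20}\|g\|,\qquad \operatorname{Var}X_k(g)\le\frac CK\|g\|^2 . \tag{S5}
$$

We start with the representative $c_0\in[-\pi,\pi]$ of $\operatorname{curl}\zeta$. Then $\delta_0(f)\neq0$ requires $|\zeta_e|\ge\pi/4$ on an adjacent bond, which has probability at most $Ce^{-cK}$. All four properties therefore hold for $k=0$.

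#### Construction of the next level

Write $\ell=\ell_k$ and $R=\ell^{5/4}$. Let $s_i=4^{i+1}\ell$ for $1\le i\le\nu$, where $\nu\ge c\ln\ell$ is the largest odd integer with $2s_\nu\le R$. For a plaquette $x$, let $\chi_{x,i}$ equal one within distance $s_i$ of $x$, zero beyond $2s_i$, and interpolate linearly in between. Then

$$
\frac{c_k\cdot\chi_{x,i}}{2\pi}=\delta_k\cdot\chi_{x,i}+\frac{\xi_{x,i}}{2\pi},\qquad \xi_{x,i}=X_k(\nabla^\perp\chi_{x,i}).
$$

Round these $\nu$ numbers to the nearest integers, with ties towards zero, and let $q(x)$ be their median. Select $x$ if $q(x)\ne0$ and $x$ is the lexicographically first maximiser of $|q|$ within distance $4R$ of $x$. Define

$$
c_{k+1}=c_k-2\pi q\,1_{\rm selected},\qquad \delta'=\delta_k-q\,1_{\rm selected}.
$$

Call a nonempty subset of the support of $\delta'$ *removable* if it has total charge zero, diameter at most $4R$, and distance greater than $4R$ from the rest of the support. Distinct removable sets are disjoint. In each of them, transport all charges to its first plaquette along dual paths, moving first horizontally and then vertically. This defines an integer field $\kappa_{k+1}$ whose curl equals $\delta'$ on the removable sets and vanishes elsewhere. Hence $\delta_{k+1}$ is $\delta'$ with these sets erased.

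All operations are odd in $\zeta$ and have range at most $14R\le\ell_{k+1}$, which gives properties 1 and 2. Since $|q|\le CR^2\ell^6$, we also have $|c_{k+1}|,|\delta'|\le\ell_{k+1}^6$ and $|\kappa_{k+1}|\le\ell_{k+1}^8$.

#### Probability of failure

For fixed $x$, the $\xi_{x,i}$ are independent, because their annuli are more than $2\ell$ apart. Each has variance at most $C/K$. Call $x$ *noisy* if $|\xi_{x,i}|\ge\pi$ for at least $(\nu-1)/2$ indices. By Chebyshev's inequality, this has probability at most $2^\nu(C/K)^{(\nu-1)/2}\le\ell^{-200}$.

Fix a plaquette $f$ and let $D$ be the support of $\delta_k$ within distance $30R$ of $f$. Call $f$ *good* if no plaquette in this region is noisy and $D$ has diameter at most $3\ell$. Values of $\delta_k$ more than $3\ell$ apart are independent. So $f$ fails to be good with probability at most $CR^4\ell^{-200}\le\ell_{k+1}^{-100}$.

Suppose that $f$ is good, and let $Q$ be the total charge in $D$. For $x$ within $29R$ of $f$, the set $D$ meets at most one of the annuli. A strict majority of the rounded values are therefore $0$ or $Q$, and $q(x)$ lies between $0$ and $Q$. Moreover, $q=Q$ on $D$, and $q=0$ at distances greater than $R$ from $D$.

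If $\delta'(f)\ne0$, then $D$ comes within $R$ of $f$. Within $25R$ of $f$, no plaquette is selected if $Q=0$. Otherwise exactly one is selected, and it has $q=Q$. In both cases the support of $\delta'$ in this region is neutral and lies within $R$ of $D$, so it is removable. Thus $\delta_{k+1}(f)=0$ for every good $f$, which proves property 3.

Finally, $\kappa_{k+1}(e)\ne0$ requires a nonzero $\delta_k$ or a noisy plaquette within $6R$ of $e$. Hence $\mathbb E\,\kappa_{k+1}(e)^2\le C\ell_{k+1}^{16}R^2\ell^{-100}\le\ell_{k+1}^{-48}$. This completes the induction.

### Phase estimates in a channel

Fix $\Lambda\ge1$ and take $K$ much larger than $\Lambda$. Delete vertical bonds so that the box splits into channels of width $w=\lfloor2\Lambda L/K\rfloor$, and discard the remaining rows. This can only decrease $F$ and $m_y$. Consider one reservoir of one channel.

We extend it beyond both ends by reflection. Each bond within the outer $w$ columns is replaced by two parallel bonds of strength $K/2$, and the second is assigned to the mirror image of these columns. Where a site adjoins its own image, we add a loop of strength $K/2$. Neither step changes the model at $Y=0$. The bonds now form a rectangular grid. We call the outer $w$ columns at either end, together with their image, an *end zone*.

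Draw the phases $\theta$ independently and uniformly, with the leads at zero. On each bond of the grid and each lead bond, set

$$
Y_e=\nabla\theta_e+\zeta_e \pmod{2\pi},
$$

with independent noise $\zeta_e$ of strength $K_e$. Given $Y$, the law of $\theta$ is $\langle\cdot\rangle_Y$. On the grid, $\operatorname{curl}Y=\operatorname{curl}\zeta$ modulo $2\pi$. We continue $\zeta$ outside the grid with independent noise of strength $K/2$.

Choose the level $k_*$ with $\ell_{k_*}\le\sqrt w<\ell_{k_*+1}$ and write $X=X_{k_*}$. Let $\Omega$ be the part of the grid at distance greater than $2\sqrt w$ from its boundary. There, $c_{k_*}$ is a function of $Y$. Since $\ell_{k_*}>w^{1/3}$, the field $\delta_{k_*}$ vanishes throughout $\Omega$ except with probability $CLw^{-32}$. This is negligible against all powers of $w$ that occur below.

Let $g$ be a unit flow in $\Omega$ from $x$ to $x'$. Choose a path $\omega$ from $x$ to $x'$ and write $g-\omega=\nabla^\perp\chi$, with $\omega$ and $\chi$ in the smallest rectangle containing $g$. The quantity $\mathcal D(g)=Y\cdot\omega+c_{k_*}\cdot\chi$ is a function of $Y$. When $\delta_{k_*}$ vanishes on $\Omega$, it satisfies

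$$
\mathcal D(g)=\theta_{x'}-\theta_x+X(g)\pmod{2\pi}, \tag{S6}
$$

because $\kappa_j\cdot\omega$ is an integer.

#### Choice of flows

Let $u_y$ be the electrical unit flow from $y$ to infinity on $\mathbb Z^2$, and let $u_y^s$ be its restriction to distances below $s$. The asymptotics of the potential kernel [20] give

- $|u_y(e)|\le C/(1+|e-y|)$;
- $|u_y(e)-u_{y'}(e)|\le C|y-y'|/|e-y|^2$ for $|e-y|\ge2|y-y'|$;
- $\|u_y^{s'}-u_y^s\|^2=(2\pi)^{-1}\ln(s'/s)+O(1)$ for $s'\ge s\ge1$.

The sinks of $u_y^s$ lie on a square and have density $O(1/s)$. In a rectangle with sides of order $s$, any unit distribution with this density on a bounded number of lattice segments can be carried to any other by a flow bounded by $C/s$. To see this, spread each segment uniformly in the transverse direction and then in the longitudinal one.

Set $b=\lfloor L^{1-\gamma}\rfloor$ and $\rho=w/9$. In the middle third of each end column, take blocks $B$ of $b$ consecutive sites with period $10b$. Their number $N$ is of order $w/b$. Call their union $P$, and let $y_B$ be the first site of $B$. Let $\mu$ be the uniform distribution on the sites of $\Omega$ in the $w$-th column from that end.

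We define a unit flow $g_{y_B}$ from $y_B$ to $\mu$ by adding to $u_{y_B}^\rho$ a flow bounded by $C/w$ in the end zone. For $y\in B$ we set

$$
g_y=g_{y_B}+u_y^b-u_{y_B}^b+h_y ,
$$

where $h_y$ carries the sinks of $u_y^b$ to those of $u_{y_B}^b$. It is bounded by $C/b$ and supported within $3b$ of $y_B$. Then $|g_y(e)|\le C/(1+|e-y|)$ everywhere, and within distance $\rho$ of $y$

$$
|g_y(e)-u_y(e)|\le\frac Cw+\frac{Cb}{(b+|e-y|)^2}.
$$

Finally, $g_0$ denotes the uniform unit flow along the rows from the left $\mu$ to the right one. It uses only bonds of strength $K$ and has $\|g_0\|^2\le K/2\Lambda+o(1)$.

### Phase coherence at the wall

Define $\Gamma(g)=\mathbb E\,e^{iX(g)}$, which is real and at least $1-\frac12\operatorname{Var}X(g)$.

Let $K^2\le s\le w$, and suppose that $\|g\|\le s$ and $|g|\le C/s$ within $3\sqrt s$ of the square of radius $s$ about some site. The parts of $g$ inside and outside this square then decouple:

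$$
\Gamma(g)=\Gamma(g^{\rm in})\,\Gamma(g^{\rm out})+O(s^{-1/4}). \tag{S7}
$$

Indeed, deleting a ring of thickness $3\sqrt s$ changes $g$ by $O(s^{-1/4})$ in norm. By Eq. (S5), replacing $X$ by the $X_j$ with $\ell_j\le\sqrt s<\ell_{j+1}$ costs $O(s^{-9})$. After these two steps, the inner and outer parts are independent.

For $y\in P$ and $s\le\rho$, let $z(s)=\Gamma(u_y^s)$. This is the same for all $y$ and all end zones, because only noise of strength $K/2$ enters. For a fixed ratio $a>1$ and $1\le a'\le a$,

$$
\Gamma(u_y^{a's}-u_y^s)\ge1-\eta(\ln a+C)(1+o_K(1)).
$$

We choose $a$ large, depending on $\varepsilon$, so that for large $K$ the right-hand side exceeds $a^{-(\eta+\eta')/2}$.

At $s_0=K^{12}$ we have $z(s_0)\ge1/2$. If $s\ge s_0$ and $z(s)\ge\frac12s^{-\eta'}$, the error in Eq. (S7) is at most $K^{-2}z(s)$, and so $z(a's)\ge a^{-\eta'}z(s)$. Induction over scales gives

$$
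z(s)\ge\tfrac12s^{-\eta'},\qquad z(s')\ge(as'/s)^{-\eta'}z(s)\qquad(s_0\le s\le s'\le\rho). \tag{S8}
$$

This estimate is stable under smooth changes of the flow. Let $\sqrt w/3\le s\le\rho$, and let $v$ be supported within distance $s$ of $y$, with $|v(e)|\le C/s+Cb/(b+|e-y|)^2$. Then

$$
\Gamma(u_y^s+v)=z(s)\,[1+O(1/K)+o(1)]. \tag{S9}
$$

To prove this, apply Eq. (S7) to both flows at the radii $s/2,s/4,\dots$, down to a radius of order $\sqrt s$. The errors add up to $O(s^{-1/8})$, which is $o(1)z(s)$ by Eq. (S8). The innermost factors differ by $O(s^{-1/4})$, since $v$ has at most this norm there. Each shell factor is $1-O(1/K)$, and adding $v$ changes it by at most $C\|v\|_{\rm shell}/K$. The shell norms of $v$ have a bounded sum, and Eq. (S9) follows.

Write $z=z(\rho)$. Splitting $g_y$ at radius $\rho$ leaves an outer flow of bounded norm, so

$$
\Gamma(g_y)=z\,[1+O(1/K)+o(1)].
$$

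For $d=|y-y'|\ge\sqrt w$, we split $g_y-g_{y'}$ at radius $d/3$ around both sites and bound the outer factor by one. Equations (S8) and (S9) then give

$$
|\Gamma(g_y-g_{y'})|\le z^2(Cw/d)^{2\eta'}(1+o(1)).
$$

We use superscripts L and R for two independent reservoirs, and set $\Xi_y=X^{\rm R}(g_y)-X^{\rm L}(g_y)$ for a junction row $y$. Let $\zeta_x$ be the noise on the lead bond at $x$, and let $\lambda=\mathbb E\cos\zeta_x$. Define the averages

$$
S_\pm=\frac1{|P|}\sum_{x\in P}\frac{e^{i[\zeta_x\pm X(g_x)]}}{\lambda z},\qquad
S_0=\frac1{|P|}\sum_{y\in P}\frac{e^{i\Xi_y}}{z^2},
$$

where $S_+$ belongs to the left lead and $S_-$ to the right one. Each has mean $1+O(1/K)+o(1)$.

In their second moments, pairs with $d<\sqrt w$ contribute $O(w^{-1/2}z^{-4})=o(1)$. The other pairs contribute at most the average of $(Cw/d)^{4\eta'}$, up to $o(1)$. This average is $1+O(1/K)$, because $|P|\ge cw$. Therefore

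$$
\mathbb E|S-1|^2\le C/K+o(1)\qquad\text{for }S=S_+,S_-,S_0 . \tag{S10}
$$

### Lower bound on the critical current

Take $\Lambda=1$ and a site $y\in P$ on the junction wall of the left reservoir. Consider the function of the data

$$
T_y=\frac1{\lambda z|P|}\sum_{x\in P}e^{i[Y_x+\mathcal D(g_x+g_0-g_y)]},
$$

where $x$ runs over the sites next to the lead and $Y_x=\theta_x+\zeta_x$. By Eqs. (S6) and (S10), $\mathbb E|T_y|\le2$. Conditioning on $Y$ and using Eq. (S1) gives

$$
|\mathbb E\,e^{-i\theta_y}T_y|=|\mathbb E\,\langle e^{-i\theta_y}\rangle_YT_y|\le2m_y .
$$

By Eq. (S6), the expectation on the left is the average over $x$ of $\Gamma(g_x+g_0-g_y)/z$, up to $o(1)z$. Split this flow at radius $\rho$ around $x$ and $y$. The inner parts give $z^2[1+O(1/K)+o(1)]$. The outer part has variance at most one and gives a factor of at least $1/2$. Thus $m_y\ge z/6\ge cL^{-\eta'}$.

Taken over all channels, such sites make up a fixed fraction of the wall, so $I_{\rm C}\ge c_KJL^{1-2\eta-\gamma/12}$. For $J\le L^{-1+2\eta-\gamma}$, the error term in Eq. (S4) is then $I_{\rm C}\,O(L^{-11\gamma/12})$. This proves Eq. (1).

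### Current phase relation in the transparent regime

Let $J\ge L^{-1+2\eta+\gamma}$. In each channel we keep only the junction bonds in $P$ and reduce their strength to

$$
J_0=p\,b^{2\eta-1}\le J,\qquad p=L^{-\gamma/3}.
$$

The channels are now independent. By monotonicity, $F(\pi)$ is at least the sum of their twist costs $F_{\rm ch}$. We orient all horizontal bonds from left to right and write $\psi_y=\theta_y^{\rm R}-\theta_y^{\rm L}$.

#### Random phases on the junction

For $y\in B$, define a function of the reservoir data by

$$
\sigma_y=\mathcal D^{\rm R}(g_{y_B}-g_y)-\mathcal D^{\rm L}(g_{y_B}-g_y).
$$

We restrict the phases on the junction bonds to the form $Y_y=\sigma_y+Y_B$, with one free phase $Y_B$ per block. Let $\mathbb P$ be the probability measure on the reservoir data and the $Y_B$ with density proportional to $Z(Y)$. Adding $A_\pi$ shifts every $Y_B$ by $\pi$. Hence Eq. (S2) gives, for every event $E$,

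$$
\mathbb P(E+A_\pi)\ge e^{-F_{\rm ch}}\,\mathbb P(E). \tag{S11}
$$

To describe $\mathbb P$, we retain the phases $\theta$ in the integral for $Z(Y)$. A block contributes the weight

$$
\exp\left[J_0\operatorname{Re}(e^{-iY_B}S_B)\right],\qquad S_B=\sum_{y\in B}e^{i(\psi_y-\sigma_y)} .
$$

Thus $(\theta,\zeta)$ has the law of the preceding sections, reweighted by $\prod_BI_0(J_0|S_B|)$. Here $I_0$ and $I_1$ are modified Bessel functions. Given $(\theta,\zeta)$, the $Y_B$ are independent, with

$$
\mathbb E[e^{iY_B}\mid\theta,\zeta]=\frac{I_1(J_0|S_B|)}{I_0(J_0|S_B|)}\frac{S_B}{|S_B|}=\tfrac12J_0S_B+O(J_0^3|S_B|^3). \tag{S12}
$$

The reweighting is negligible. Without it, conditioning on the reservoir data and applying Eqs. (S1) and (S3) gives

$$
\mathbb E(J_0|S_B|)^{2k}\le(2k)!\,(Cp)^{2k}.
$$

Since $1\le I_0(t)\le\cosh t$, each factor $I_0(J_0|S_B|)$ has variance at most $Cp^4$. These factors are independent. Indeed, by the definition of $\mathcal D$, the phases $\theta$ cancel from $|S_B|$, which depends only on the noise within $3b+\sqrt w$ of $y_B$. The normalised reweighting therefore has variance at most $e^{CNp^4}-1$. This tends to zero, because $N$ is of order $L^\gamma$. We may thus drop the reweighting at a cost of $o(1)$ in all probabilities.

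#### Estimate of the twist

Let $\Phi$ be the argument of

$$
\sum_{x,B,x'}\exp i\Big[Y_x+\mathcal D^{\rm L}(g_x+g_0-g_{y_B})+Y_B+\mathcal D^{\rm R}(g_{y_B}+g_0-g_{x'})+Y_{x'}\Big],
$$

where $x$ and $x'$ run over the sets $P$ at the left and right leads. Adding $A_\pi$ changes $\Phi$ by $\pi$. By Eq. (S6), the sum is a positive multiple of

$$
e^{i[X^{\rm L}(g_0)+X^{\rm R}(g_0)]}\,S_+S_-U,\qquad
U=\frac2{J_0|P|z^2}\sum_Be^{i(Y_B-\psi_{y_B}+\Xi_{y_B})}.
$$

Equation (S6) also gives $S_B=e^{i(\psi_{y_B}-\Xi_{y_B})}\sum_{y\in B}e^{i\Xi_y}$. The linear term of Eq. (S12) therefore contributes exactly $S_0$ to the conditional mean of $U$. The sum over $B$ has conditional variance at most $N$, and the cubic terms have total expectation at most $CNp^3$.

By Eq. (S8), and since $\eta\le1/48$,

$$
J_0|P|z^2=Np\,b^{2\eta}z^2\ge c_KNp\,L^{-\gamma/8}.
$$

It follows that

$$
\mathbb E|U-S_0|\le C\,\frac{\sqrt N+Np^3}{J_0|P|z^2}+o(1)=O(L^{-\gamma/24})+o(1).
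$$

Combining this with Eqs. (S5) and (S10), we obtain $\Phi=G+\text{error}$ modulo $2\pi$, where $G=\zeta^{\rm L}\cdot g_0+\zeta^{\rm R}\cdot g_0$. For any fixed $0<\vartheta<1$,

$$
\mathbb P(|\text{error}|>\vartheta)\le\frac C{K\vartheta^2}+o(1).
$$

By the central limit theorem, $G$ tends to a centred Gaussian as $L\to\infty$, with variance at most $(1+o_K(1))/\Lambda$.

We now fix $\vartheta=\varepsilon/50$, then $\Lambda=10/\vartheta^2$, and then take $K$ large. For large $L$,

$$
\mathbb P(|\Phi|\le2\vartheta)\ge\tfrac12,\qquad
\mathbb P(|\Phi-\pi|\le2\vartheta)\le3e^{-\Lambda(\pi-3\vartheta)^2/2},
$$

with distances taken on the circle. Equation (S11) yields $F_{\rm ch}\ge\Lambda(\pi-3\vartheta)^2/2-\ln6$. There are at least $rK/\Lambda-2$ channels, so for large $K$

$$
F(\pi)\ge Kr\left(\frac{\pi^2}2-\varepsilon\right). \tag{S13}
$$

#### Shape of the current phase relation

We return to the original box and distribute the bias evenly over the $2L$ horizontal bonds of strength $K$ in each row. Differentiating twice and dropping a negative variance term gives $F''(\phi)\le KW/2L\le Kr$.

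The function $\Delta(\phi)=Kr\phi^2/2-F(\phi)$ is therefore even and convex. It has $\Delta(0)=0$, and $\Delta(\pi)\le\varepsilon Kr$ by Eq. (S13). Hence, for $0\le\phi<\pi$,

$$
0\le\Delta'(\phi)\le\frac{\Delta(\pi)-\Delta(\phi)}{\pi-\phi}\le\frac{\varepsilon Kr}{\pi-\phi}.
$$

This is the first part of Eq. (2). Iterating the second inequality in Eq. (S2) gives $F(\pi)\le4^kF(2^{-k}\pi)$ for all $k$. Letting $k\to\infty$, we find $I'(0)\ge2F(\pi)/\pi^2\ge(1-\varepsilon)Kr$, which completes the proof of Eq. (2).

Evaluating Eq. (2) at $\phi=\pi-\sqrt\varepsilon$ gives the lower bound on the maximal current quoted in the main text. The upper bound follows from $I(0)=I(\pi)=0$ and $I'\le Kr$.
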